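\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Proj}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X^{\infty}}
\newcommand{\Diff}{\mathsf{Diff}^{\infty}}
\newcommand{\Hol}{\overline{\mathsf{Hol}_x(M)}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Id}{\mathsf{Id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{The closed holonomy groups of Finsler manifolds of constant
  curvature and of generic Finsler manifolds}
\author{Claude}
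\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine the closure of the holonomy group of every simply
  connected Finsler manifold of constant flag curvature. For a
  non-Riemannian metric of nonzero curvature in dimension at least $3$,
  it is the identity component of the group of all diffeomorphisms of
  the indicatrix subject to at most two constraints: they preserve
  volume if the $S$-curvature vanishes, and they commute with the
  antipodal map if the metric is reversible. In every dimension, a
  projectively flat metric of nonzero constant curvature has maximal
  holonomy exactly when it is irreversible. We also show that the closed
  holonomy group is maximal for an open dense set of Finsler metrics, as
  conjectured by Hubicska, Matveev and Muzsnay.
\end{abstract}

\footnotetext{2020 {\em Mathematics Subject Classification:} 53C29,
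  53B40, 58D05, 17B66.}
\footnotetext{{\em Key words and phrases:} Finsler holonomy, constant
  flag curvature, $S$-curvature, volume preserving diffeomorphisms,
  central polynomials.}

\section{Introduction}

Parallel translation around the loops based at a point produces the
holonomy group. For a simply connected Riemannian manifold this is a
compact Lie group \cite{BL}, and the groups that occur have been
classified. On a Finsler manifold parallel translation is nonlinear. The
holonomy group then consists of diffeomorphisms of the indicatrix, and
in the simply connected case its closure can be as large as
$\Diff_0(\mathbb S^{n-1})$, the identity component of the diffeomorphism
group of the sphere. When this happens the holonomy is called
\emph{maximal}.

Most of what is known concerns nonzero constant flag curvature. Muzsnay
and Nagy showed that the holonomy group of a non-Riemannian metric of
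this kind is not a compact Lie group if $n>2$ \cite{MN1}, and is not a
finite dimensional Lie group if the metric is projectively flat
\cite{MN4}. In \cite{MN3} they proved maximality for projectively flat
surfaces having a point where the norm and the projective factor are
nonzero multiples of one Euclidean norm. Mezrag and Muzsnay \cite{MM}
extended that theorem to all dimensions, and Hubicska and Muzsnay
\cite{HM} settled the case of projectively flat Randers surfaces. These
proofs of maximality rest on explicit computations with a special norm.
Without any curvature assumption, Hubicska, Matveev and Muzsnay
\cite{HMM} proved that a generic Finsler metric has infinite dimensional
holonomy, and conjectured that its holonomy is maximal.

Here we find the closed holonomy group of \emph{every} simply connected
Finsler manifold of constant curvature $\lambda$. We assume neither
projective flatness nor completeness nor any special form of the norm.
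The group is trivial if $\lambda=0$, and it is $SO(n)$ for Riemannian
metrics with $\lambda\ne0$. In all other cases with $n\geq3$ it depends
only on whether the metric is reversible and whether its $S$-curvature
vanishes (Theorem \ref{thm:main}). For surfaces with $\lambda\neq0$
there are three groups (Theorem \ref{thm:surface}). In the projectively
flat case with $\lambda\ne 0$, maximality is equivalent to
irreversibility (Theorem \ref{thm:proj}), which contains the maximality
theorems of \cite{MN3,HM,MM}. Infinite dimensional groups which are not
maximal also appear: Hilbert metrics give the diffeomorphisms commuting
with the antipodal map, and Katok metrics with $n\ge3$ give the volume
preserving ones. Finally we prove the conjecture of \cite{HMM} for the
closed holonomy group (Theorem \ref{thm:generic}), and we explain why
taking the closure is necessary.

Two methods replace the explicit computations. In constant curvature the
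orbits of a curvature vector field are closed, and for a non-Euclidean
norm with $n\ge3$ their periods vary. Averaging along the flow then
localizes vector fields on the indicatrix. For generic metrics we use a
construction of Razmyslov, which expresses multiplication by certain
functions through Lie brackets.

\section{Preliminaries}

All manifolds are smooth and connected, and $n=\dim M\geq2$. A
\emph{Finsler metric} is a function $\F\colon TM\to\R$, positively
$1$-homogeneous on the fibres, which off the zero section is smooth and
positive and has positive definite
$g_{ij}=\partial^2E/\partial y^i\partial y^j$, where $E=\F^2/2$. It is
\emph{reversible} if $\F(x,-y)=\F(x,y)$ for all $(x,y)$. The
\emph{indicatrix} at $x$ is $\I_xM=\{y\in T_xM:\F(x,y)=1\}$. We put
\begin{equation}\label{eq:G}
  G^i=\frac12g^{il}\Big(y^k\frac{\partial^2E}{\partial x^k\partial y^l}
  -\frac{\partial E}{\partial x^l}\Big),\qquad
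  G^i_j=\frac{\partial G^i}{\partial y^j},\qquad
  G^i_{jk}=\frac{\partial G^i_j}{\partial y^k}.
\end{equation}
\emph{Parallel translation} is defined by the horizontal fields
$\delta_k=\partial/\partial x^k-G^i_k\,\partial/\partial y^i$. It is
positively homogeneous and preserves $\F$. If $\F$ is reversible, it
commutes with $y\mapsto-y$. The \emph{Berwald covariant derivative} of a
vertical field is $\nabla_k\xi=[\delta_k,\xi]$, and the \emph{curvature
  vector fields} are
\begin{equation}\label{eq:R}
  R_{jk}=\Big(\frac{\partial G^i_j}{\partial x^k}
  -\frac{\partial G^i_k}{\partial x^j}
  +G^l_jG^i_{kl}-G^l_kG^i_{jl}\Big)\frac{\partial}{\partial y^i}.
\end{equation}
They and their covariant derivatives are tangent to the indicatrices.
\emph{Constant flag curvature} $\lambda$ means
\begin{equation}\label{eq:const}
  R_{jk}=\lambda\Big(\frac{\partial E}{\partial y^j}
  \frac{\partial}{\partial y^k}
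  -\frac{\partial E}{\partial y^k}\frac{\partial}{\partial y^j}\Big).
\end{equation}
For $\lambda\ne0$ these fields have the same linear span on $\I_xM$ as
the fields
\begin{equation}\label{eq:xi}
  \xi_{uv}(y)=d\F_y(u)\,v-d\F_y(v)\,u,\qquad u,v\in T_xM,
\end{equation}
where $d\F_y$ is the differential of $\F(x,\cdot)$ at $y$. The
$\xi_{uv}$ span every tangent space of $\I_xM$, because $\xi_{yv}(y)=v$
for $v\in\ker d\F_y$.

Let $\sigma(x)=1/\vol\{y:\F(x,y)\le1\}$, where $\vol$ is Lebesgue
measure in the coordinates $y^i$. The formula
$\mu_x(A)=\sigma(x)\vol\{ty:y\in A,\ 0\le t\le1\}$ defines a smooth
probability measure on $\I_xM$. The fields \eqref{eq:const} are
homogeneous and preserve $\F$ and $\vol$, so the $\xi_{uv}$ preserve
$\mu_x$. The \emph{$S$-curvature} (of the Busemann--Hausdorff volume)
and its fibre derivatives are
\[
  S=G^l_l-y^k\frac{\partial\log\sigma}{\partial x^k},\qquad
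  S_k=\frac{\partial S}{\partial y^k}
  =G^l_{kl}-\frac{\partial\log\sigma}{\partial x^k}.
\]
The flow of $\delta_k$ changes the fibre measure $\sigma\,dy$ at the
logarithmic rate $-S_k$, and $S=y^kS_k$. Hence \emph{$S\equiv0$ if and
  only if all parallel translations preserve the measures $\mu_x$}. This
is the case for Riemannian metrics. Since the total mass is constant, we
always have
\begin{equation}\label{eq:mean}
  \int_{\I_xM}S_k\,d\mu_x=0.
\end{equation}

The metric is \emph{locally projectively flat} if $G^i=\Proj y^i$ in
suitable charts. Then $\Proj=y^k\F_{x^k}/(2\F)$, and $S-(n+1)\Proj$ is
linear in $y$. If moreover the curvature is a constant $\lambda$, then
by \cite[Lemma 8.2.1]{ChSh}
\begin{equation}\label{eq:P}
  \lambda\F^2=\Proj^2-y^k\frac{\partial\Proj}{\partial x^k}.
\end{equation}

\begin{example}\label{ex:funk}
  Let $\Omega\subset\R^n$ be a bounded convex domain whose boundary is
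  smooth and positively curved. Its {\bf Funk metric} $\F$ has the unit
  ball $\overline\Omega-x$ at $x$, so it is irreversible. Its {\bf
    Hilbert metric} $\frac12(\F(x,y)+\F(x,-y))$ is reversible, and is
  Riemannian only for ellipsoids. Both are projectively flat, with
  curvatures $-\frac14$ and $-1$ respectively (see \cite{ChSh,Tr}).
\end{example}

\begin{example}\label{ex:katok}
  Translate the unit balls of the round sphere $\mathbb S^n$ by a
  nonzero Killing field of length less than $1$. The resulting {\bf
    Katok metric} is irreversible, has flag curvature $1$ and satisfies
  $S\equiv0$ (see \cite{BRS,ChSh}).
\end{example}

If all derivatives of order less than $k$ of a tensor field vanish at
$p$, we call its Taylor term of degree $k$ its \emph{leading term} of
degree $k$. This is a homogeneous polynomial field on the tangent space
at $p$. A vector space of fields which realizes all leading terms at $p$
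realizes all finite jets at $p$.

\section{The closed holonomy group and its Lie algebra}

Let $K$ be a compact manifold. The group $\Diff(K)$ and the Lie algebra
$\X(K)$ of vector fields carry the $C^\infty$ topology, and a subscript
$0$ denotes an identity component. For a closed subgroup
$G\subset\Diff(K)$ put
\[
  \fl(G)=\{X\in\X(K):\exp tX\in G\text{ for all }t\in\R\}.
\]

\begin{lemma}\label{lem:lie}
  $\fl(G)$ is a closed $G$-invariant Lie subalgebra of $\X(K)$. The flow
  of a smooth time dependent field $X_t\in\fl(G)$ lies in $G$.
\end{lemma}

\begin{proof}
  Invariance is clear, and closedness follows from the continuity of
  $\exp$. The products $(\exp\frac tkX\circ\exp\frac tkY)^k$ converge to
  $\exp t(X+Y)$, and the products
  $\exp(\frac1kX_{(k-1)/k})\circ\dots\circ\exp(\frac1kX_0)$ converge to
  the time one map of $X_t$, in both cases with all derivatives (cf.\
  \cite[Chapter III]{Omori}). So $\fl(G)$ is a vector space and the last
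  assertion holds. Finally
  $[X,Y]=\frac d{dt}\big|_{0}(\exp tX)^*Y\in\fl(G)$ for $X,Y\in\fl(G)$.
\end{proof}

Fix a smooth positive measure $\mu$ on $K$. For a subspace
$\fl\subset\X(K)$, let $\fl^\perp$ be the space of \emph{smooth}
$1$-forms $\alpha$ such that $\int\alpha(Y)\,d\mu=0$ for all $Y\in\fl$.
The next lemma is G\aa rding's smoothing argument.

\begin{lemma}\label{lem:dual}
  Let $\fl\subset\X(K)$ be a closed subspace which spans every tangent
  space and is invariant under the flows of its elements. Then $\fl$
  contains every vector field annihilated by $\fl^\perp$.
\end{lemma}

\begin{proof}
  Let $Y\notin\fl$. By the Hahn--Banach theorem some continuous
  functional $\ell$ vanishes on $\fl$ but not on $Y$. Take
  $X_1,\dots,X_r\in\fl$ spanning every tangent space, and put
  \[
    \Phi_t=\exp t_1X_1\circ\dots\circ\exp t_rX_r,\qquad
    \mathcal M Z=\int_{\R^r}\rho(t)\,\Phi_t^*Z\,dt,
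  \]
  where $\rho\geq0$ is a bump function of integral $1$. Let its support
  be so close to $0$ that $\ell(\mathcal MY)\ne0$ and that
  $(t,p)\mapsto(p,\Phi_t(p))$ is a submersion there. Then $\mathcal M$
  has a smooth kernel, so $\ell\circ\mathcal M$ is given by a smooth
  $1$-form. This form lies in $\fl^\perp$, since
  $\mathcal M\fl\subset\fl$, and it does not annihilate $Y$.
\end{proof}

The \emph{holonomy group} $\mathsf{Hol}_x(M)\subset\Diff(\I_xM)$
consists of the parallel translations along piecewise smooth loops at
$x$. Its closure $\Hol$ is the \emph{closed holonomy group}, and we
write $\fl_x=\fl(\Hol)$. If $M$ is simply connected, contracting the
loops shows that $\Hol$ is connected. A parallel translation $\tau$ from
$x$ to $x'$ conjugates the holonomy groups, so $\tau_*\fl_x=\fl_{x'}$.
We shall use the following result of Muzsnay and Nagy
\cite[Proposition 3.1]{MN3}:

\medskip\noindent
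\emph{The restrictions to $\I_xM$ of the curvature vector fields and of
  all their iterated Berwald covariant derivatives belong to $\fl_x$.}

\section{Volume preserving diffeomorphisms and the curvature vector
  fields}\label{sec:mink}

In this section $V$ is a single tangent space, of dimension
$n=m+1\geq3$, whose norm $\F$ is \emph{not Euclidean}: $\F^2$ is not a
quadratic form. We write $\I$ for the indicatrix and $\mu$ for its
measure. Put $\Gamma=\{\pm\Id\}$ if this norm is reversible and
$\Gamma=\{\Id\}$ otherwise. Let $H$ be the group generated by the flows
of the fields \eqref{eq:xi}, and let $\fl=\fl(\overline H)$, with
complexification $\fl_{\mathbb C}$. The elements of $\fl$ are
$\Gamma$-invariant and divergence free. Our aim is to prove the
converse. (For dense subgroups generated by explicit flows on the round
sphere, see DeTurck \cite{DT}.)

\begin{lemma}\label{lem:trans}
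  $H$ is transitive on $\I$, and the stabilizer of $p$ induces on
  $T_p\I$ a group containing $SO(T_p\I,g_p)$.
\end{lemma}

\begin{proof}
  Transitivity holds because the $\xi_{uv}$ span all tangent spaces. For
  $u,v\in T_p\I$ the field $\xi_{uv}$ vanishes at $p$ and has the linear
  part $w\mapsto g_p(u,w)v-g_p(v,w)u$. These maps span
  $\mathfrak{so}(T_p\I,g_p)$.
\end{proof}

Let $u,v$ be independent. Choose linear coordinates
$(w,z)\in\R^2\times\R^{n-2}$ with $u=\partial/\partial w^1$ and
$v=\partial/\partial w^2$. Let $D$ be the interior of the projection of
the unit ball to the $z$-space. On each plane $z=\mathrm{const}$, the
field $\xi_{uv}$ is the Hamiltonian field of $\F(\cdot,z)$. Its
nonconstant orbits in $\I$ are the strictly convex closed curves
$\F(\cdot,z)=1$ with $z\in D$. Its zeros are the points over
$\partial D$, and they form a nowhere dense set.

\begin{lemma}\label{lem:period}
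  The period of the nonconstant orbits of $\xi_{uv}$ extends to a smooth
  positive function $T$ on $\I$. For some $u,v$ this function is not
  constant.
\end{lemma}

\begin{proof}
  Let $\mathcal A(z,r)$ be the area of $\{w:\F(w,z)\le r\}$, and
  $\mathcal A(z)=\mathcal A(z,1)$, which is smooth on $D$. The coarea
  formula and the $2$-homogeneity of $\mathcal A(z,r)$ give
  \begin{equation}\label{eq:T}
    T=\partial_r\mathcal A(z,1)=2\mathcal A(z)-d\mathcal A_z(z).
  \end{equation}
  At a zero of $\xi_{uv}$ the $w$-Hessian of $\F$ is positive definite.
  Near such a point the Morse lemma with parameters gives coordinates
  $(\zeta,z)\in\mathbb C\times\R^{n-2}$ with $\F=f(z)+|\zeta|^2$. If
  $\varrho(\zeta,z)\,d\zeta$ is the area element of the planes, then
  $T=\frac12\int_0^{2\pi}\varrho(e^{i\theta}\zeta,z)\,d\theta$, which is
  smooth and positive.

  Suppose that $T$ is constant for every pair $u,v$. By \eqref{eq:T},
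  $T/2-\mathcal A$ is $2$-homogeneous on $D$. It is smooth at $0$, hence
  a quadratic form. Since $\mathcal A$ tends to $0$ at $\partial D$,
  there are linear coordinates $z$ in which $D$ is the Euclidean unit
  ball and $\mathcal A=\frac T2(1-|z|^2)$. Every linear form $\ell$ on
  $V$ vanishes on some independent pair $u,v$. Therefore the mean of
  $\ell^2$ over $\{\F\le1\}$ equals $c_n(\max_{\I}\ell)^2$, where
  $c_n>0$ depends only on $n$. So the square of the dual norm is a
  quadratic form and $\F$ is Euclidean, a contradiction. (Ellipsoids are
  recognized by a similar moment argument in \cite{KMY}.)
\end{proof}

Fix $u,v$ with nonconstant $T$, and put $\xi=\xi_{uv}$, $\omega=2\pi/T$
and $\Theta=\xi/\omega$. Then $\Theta\omega=0$, and $\Theta$ generates a
smooth action of $\R/2\pi\mathbb Z$. By Sard's theorem and compactness
there is a nonempty open interval
\[
  J\subset\omega(\I)\cap(\min\omega,\,2\min\omega)
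\]
of regular values of $\omega$. We call $(h,a)$ an \emph{admissible pair
  at $p$} if for some $\gamma\in H$
\[
  h=\omega\circ\gamma,\qquad h(p)\in J,\qquad
  a=(\gamma^*\Theta)(p)\neq0.
\]
Then $dh_p\ne0$ and $dh_p(a)=0$. By Lemma \ref{lem:trans}, for any
nonzero $\eta\in T_p^*\I$ and any nonzero $b\in\ker\eta$ there is an
admissible pair with $dh_p\in\R\eta$ and $a\in\R b$.

\begin{lemma}\label{lem:cut}
  If $(h,a)$ is admissible at $p$, there are $\Gamma$-invariant complex
  vector fields $A,B$ with $B(p)=a$ such that
  \begin{equation}\label{eq:cut}
    \chi(h)A+\chi'(h)B\in\fl_{\mathbb C}
    \qquad\text{for all }\chi\in C_c^\infty(J).
  \end{equation}
\end{lemma}

\begin{proof}
  As $\fl$ is $H$-invariant, we may assume $\gamma=\Id$. Expand
  $Y\in\fl$ in a Fourier series for the circle action: $Y=\sum_kY_k$
  with $[\Theta,Y_k]=ikY_k$. The $Y_k$ decrease rapidly in every $C^r$
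  norm. We have
  \[
    [\xi,Y_k]=ik\omega Y_k-(Y_k\omega)\Theta,\qquad
    [\xi,(Y_k\omega)\Theta]=ik\omega\,(Y_k\omega)\Theta,
  \]
  and consequently
  \[
    (\exp t\xi)^*Y=\sum_ke^{ikt\omega}\big(Y_k-t\,(Y_k\omega)\Theta\big).
  \]
  The sum of the $C^r$ norms of the terms grows at most polynomially in
  $t$. Write $\chi(s)=\int\hat\chi(t)e^{its}dt$ with a Schwartz function
  $\hat\chi$. Then $\int\hat\chi(t)(\exp t\xi)^*Y\,dt$ converges in
  $\fl_{\mathbb C}$ and equals
  \[
    \sum_k\big(\chi(k\omega)Y_k+i\chi'(k\omega)(Y_k\omega)\Theta\big)
    =\chi(\omega)Y_1+i\chi'(\omega)(Y_1\omega)\Theta,
  \]
  because $k\omega$ takes no value in $J$ unless $k=1$. It remains to
  find $Y$ with $(Y_1\omega)(p)\neq0$. This number is the first Fourier
  coefficient of $Y\omega$ along the orbit of $p$.

  Near this orbit $\omega$ is a function of $z$ with nonzero
  differential. Hence for a suitable $b\in V$ and $Y=\xi_{ub}$, the
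  restriction of $Y\omega$ to the orbit is a nonzero constant multiple
  of $d\F(u)=\xi w^2$. The orbit is strictly convex, so this function
  has exactly two zeros, and it changes sign at both. Some combination
  of $1,\cos\theta,\sin\theta$ has the same signs, and so is not
  orthogonal to it. The mean of $\xi w^2$ is zero, so its first Fourier
  coefficient is not. (This is the Sturm--Hurwitz argument.)
\end{proof}

\begin{lemma}\label{lem:sep}
  If $q\notin\Gamma p$, then $h(q)\ne h(p)$ for some pair $(h,a)$
  admissible at $p$.
\end{lemma}

\begin{proof}
  Consider the compact sets
  \[
    Z_p=\{q\in\I:\ \omega(\gamma q)=\omega(\gamma p)
    \text{ for all $\gamma\in H$ with }\omega(\gamma p)\in J\}.
  \]
  We have $p\in Z_p$, $\gamma Z_p=Z_{\gamma p}$, and $Z_q\subset Z_p$
  whenever $q\in Z_p$. By compactness and Zorn's lemma one of these sets
  is minimal, and by transitivity all are. Thus $Z_q=Z_p$ for
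  $q\in Z_p$. The differentials of the admissible functions span
  $T_p^*\I$, so $p$ is isolated in $Z_p$. Hence every point of $Z_p$ is
  isolated, and $Z_p$ is finite.

  Suppose $q\in Z_p$ and $q\neq p$. For independent $u',v'\in T_p\I$ the
  flow of $\xi_{u'v'}$ fixes $p$. It therefore preserves $Z_p$ and fixes
  $q$, which means that $u',v'\in T_q\I$. So $q=\nu(p)$, where
  $\nu\colon\I\to\I$ is the smooth map sending a point to the other
  point with parallel tangent hyperplane. In the same way
  $\gamma q=\nu(\gamma p)$ for all $\gamma\in H$, so $\nu$ commutes with
  $H$.

  Write $d\F_{\nu(y)}=c(y)\,d\F_y$, where $c<0$. For all $u',v'\in V$ we
  get
  \[
    d\nu(\xi_{u'v'}(y))=\xi_{u'v'}(\nu(y))=c(y)\,\xi_{u'v'}(y).
  \]
  Hence $d\nu=c\,dy$ as $V$-valued forms on $\I$. Then $dc\wedge dy=0$,
  and $c$ is constant because $m\ge2$. Thus $\nu(y)=cy+b$, and Euler's
  relation gives $1=d\F_{\nu(y)}(\nu(y))=c^2+c\,d\F_y(b)$. If $b\ne0$,
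  then $d\F_y(b)$ takes both signs. So $b=0$ and $c=-1$, which means
  that $\F$ is reversible and $q=-p$.

  We have shown that $Z_p\subset\Gamma p$. For $q\notin\Gamma p$ there
  is thus $\gamma\in H$ with $\omega(\gamma p)\in J$ and
  $\omega(\gamma q)\ne\omega(\gamma p)$. Composing $\gamma$ with an
  element of $H$ close to the identity, we also achieve
  $\Theta(\gamma p)\ne0$.
\end{proof}

\begin{lemma}\label{lem:jets}
  Every divergence free homogeneous polynomial vector field on $T_p\I$
  is a leading term at $p$ of an element of $\fl$.
\end{lemma}

\begin{proof}
  In \eqref{eq:cut} let $\chi(s)=(s-h(p))^{k+1}$ near $h(p)$, and take
  the real part. This gives as leading terms all \emph{shears} $\eta^ka$
  with $\eta(a)=0$. By a lemma of Anders\'en \cite{An} they span the
  divergence free fields of degree $k$; here is a proof. A linear
  functional on the fields of degree $k$ is determined by its values
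  $\langle Q(\eta),a\rangle$ on all the fields $\eta^ka$, where $Q$ is a
  covector valued homogeneous polynomial of degree $k$. If it kills the
  shears, then $Q(\eta)\wedge\eta=0$, so $Q(\eta)=Q_0(\eta)\eta$ with a
  polynomial $Q_0$. Since $\dv(\eta^ka)=k\,\eta(a)\eta^{k-1}$, the
  functional factors through the divergence.
\end{proof}

\begin{proposition}\label{prop:mink}
  $\fl$ consists of all $\Gamma$-invariant divergence free vector fields
  on $\I$.
\end{proposition}

\begin{proof}
  We work on $K=\I/\Gamma$, to which $H$, $\fl$, $\mu$ and the
  admissible pairs descend. The space $N=\fl^\perp$ is $H$-invariant and
  contains the exact forms. The identity
  $d\alpha(Y,Z)=Y\alpha(Z)-Z\alpha(Y)-\alpha([Y,Z])$ shows that
  \begin{equation}\label{eq:N}
    i_Yd\alpha\in N\qquad\text{for }\alpha\in N,\ Y\in\fl.
  \end{equation}
  We shall prove that all elements of $N$ are closed. They are then
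  exact, since $H^1(K,\R)=0$, and Lemma \ref{lem:dual} gives the
  assertion.

  \smallskip\emph{Step 1: at no point does $N$ realize all finite jets
    of $1$-forms.} Fix $p\in K$. Choose admissible pairs $(h_j,a_j)$ at
  $p$, $1\le j\le m$, such that $h_1,\dots,h_m$ are coordinates on a
  neighbourhood $O$ of $p$ and $dh_1(a_j)\ne0$ for $2\le j\le m$. By
  Lemma \ref{lem:sep} and compactness we can add admissible pairs
  $(h_j,a_j)$, $m<j\le r$, so that $\mathbf h=(h_1,\dots,h_r)$ satisfies
  $\mathbf h(p)\notin\mathbf h(K\setminus O)$.

  Take $\chi_j\in C_c^\infty(J)$, and let
  $C_j=\chi_j(h_j)A_j+\chi_j'(h_j)B_j$ be the fields \eqref{eq:cut}. Put
  $\Lambda_1=C_1$ and $\Lambda_j=[C_j,\Lambda_{j-1}]$. The Leibniz rule
  gives
  \[
    \Lambda_j=\sum_{|\beta|\le2j-1}
    \big(\partial^\beta(\chi_1\otimes\dots\otimes\chi_j)\big)
    (h_1,\dots,h_j)\,Z_{j,\beta},
  \]
  with complex vector fields $Z_{j,\beta}$ independent of the $\chi_i$.
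  The symbols $s_j(\tau)=\sum_{|\beta|=2j-1}\tau^\beta Z_{j,\beta}(p)$
  satisfy $s_1=\tau_1a_1$ and
  \[
    s_j=\tau_j\Big(\sum_{i<j}\tau_i\,dh_i(a_j)\Big)s_{j-1}
    -\tau_j^2\,dh_j(s_{j-1})\,a_j.
  \]
  The linear form in parentheses is nonzero: by our choice if $j\le m$,
  and because $dh_1,\dots,dh_m$ is a basis if $j>m$. Looking at the
  coefficient of $\tau_j$, we see by induction that $s_j\ne0$. So
  $Z_{r,\beta_0}(p)\ne0$ for some $\beta_0$. Tensor products span a
  dense subspace of $C_c^\infty(J^r)$, and $\fl$ is closed. Therefore
  \[
    \Lambda(\chi):=\sum_\beta(\partial^\beta\chi)(\mathbf h)\,Z_{r,\beta}
    \in\fl_{\mathbb C}\qquad\text{for all }\chi\in C_c^\infty(J^r).
  \]
  Let $\psi\in C_c^\infty(J^r)$ equal $(t-\mathbf h(p))^{\beta_0}$ near
  $\mathbf h(p)$, with support disjoint from $\mathbf h(K\setminus O)$.
  For a smooth function $f$ of $t_1,\dots,t_m$ we obtain
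  \[
    \Lambda(f\psi)=\sum_\beta(\partial^\beta f)(h_1,\dots,h_m)\,W_\beta
    \in\fl_{\mathbb C}.
  \]
  The $W_\beta$ do not depend on $f$, have compact support in $O$, and
  $W_0(p)=\Lambda(\psi)(p)\neq0$. Let $\varrho$ be the density of $\mu$
  in our coordinates on $O$. Integration by parts shows that every
  $\alpha\in N$ satisfies
  \[
    \sum_\beta(-1)^{|\beta|}\partial^\beta
    \big(\varrho\,\alpha(W_\beta)\big)=0\quad\text{on }O.
  \]
  Take $\beta$ of maximal length with $W_\beta\not\equiv0$. At a point
  where $W_\beta\ne0$, this equation is a nontrivial linear condition on
  a finite jet of $\alpha$. By the transitivity of $H$ there is such a
  condition at every point.

  \smallskip\emph{Step 2: if some $\alpha\in N$ is not closed, then $N$
    realizes all finite jets at some point.} Suppose first that
  $m\geq3$, and let $d\alpha(p)\ne0$. By \eqref{eq:N}, the space $dN$ is
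  stable under Lie derivatives along $\fl$. By Lemma \ref{lem:jets} its
  values at $p$ thus form an $\mathfrak{sl}(T_pK)$-invariant subspace of
  $\Lambda^2T_p^*K$, and by irreducibility they fill this space. Let
  $x^1,\dots,x^m$ be linear coordinates on $T_pK$, let $i,j,l$ be
  distinct, and let $f$ be a homogeneous polynomial. Choose
  $\alpha'\in N$ with $d\alpha'(p)=dx^i\wedge dx^l$, and $Y\in\fl$ with
  leading term $\partial_jf\,\partial_i-\partial_if\,\partial_j$. Then
  $i_Yd\alpha'\in N$ has the leading term $\partial_jf\,dx^l$. Such
  forms span all leading terms.

  Now let $m=2$. On $\I$ regard $\mu$ as an area form and write
  $d\alpha=\varphi\mu$. By Stokes' theorem $\varphi$ is not constant.
  Choose $p$ and linear coordinates with $d\varphi_p=dx^1$. If
  $Y\in\fl$ has the leading term
  $\partial_2f\,\partial_1-\partial_1f\,\partial_2$, then
  $d(i_Yd\alpha)=(Y\varphi)\mu$ has the leading term
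  $\partial_2f\cdot\mu(p)$. So $dN$ realizes all finite jets of
  $2$-forms at $p$. Since $N$ contains the exact forms, the Poincar\'e
  lemma shows that it realizes all finite jets of $1$-forms at $p$.

  The two steps together show that all elements of $N$ are closed.
\end{proof}

\section{Holonomy of Finsler manifolds of constant curvature}

If $\lambda=0$ the horizontal distribution is integrable, and the
holonomy group of a simply connected manifold is trivial. For a simply
connected Riemannian manifold with $\lambda\ne0$ it is $SO(n)$. For the
remaining cases we need one more observation.

\begin{lemma}\label{lem:S}
  Let $(M,\F)$ have constant curvature $\lambda\ne0$, and let $x\in M$.
  If all elements of $\fl_x$ preserve $\mu_x$, then $S\equiv0$.
\end{lemma}

\begin{proof}
  Let $\tau$ be a parallel translation from $x$ to $x'$. The fields
  $\xi_{uv}$ at $x'$ lie in $\fl_{x'}=\tau_*\fl_x$, so they preserve
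  $\tau_*\mu_x$ as well as $\mu_{x'}$. They span all tangent spaces, so
  the ratio of these probability measures is constant. Hence
  $\tau_*\mu_x=\mu_{x'}$ for every such $\tau$, and $S\equiv0$.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $(M,\F)$ be a simply connected non-Riemannian Finsler manifold of
  dimension $n\geq3$ and of constant flag curvature $\lambda\neq0$. For
  every $x\in M$, the closed holonomy group $\Hol$ is the identity
  component of the group of
  \begin{enumerate}
  \item[\emph{a)}] all diffeomorphisms of $\I_xM$, if $\F$ is
    irreversible and $S\not\equiv0$;
  \item[\emph{b)}] the diffeomorphisms commuting with $-\Id$, if $\F$ is
    reversible and $S\not\equiv0$;
  \item[\emph{c)}] the diffeomorphisms preserving $\mu_x$, if $\F$ is
    irreversible and $S\equiv0$;
  \item[\emph{d)}] the diffeomorphisms preserving $\mu_x$ and commuting
    with $-\Id$, if $\F$ is reversible and $S\equiv0$.
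  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\mathcal G$ be the group named in the relevant case. Parallel
  translations preserve the structures which define $\mathcal G$. Hence
  $\Hol\subset\mathcal G_0$, and it suffices to prove equality at one
  point. Every element of $\mathcal G_0$ is joined to the identity by a
  smooth isotopy in $\mathcal G$ (in the cases c) and d) by Moser's
  argument \cite{Mo}). By Lemma \ref{lem:lie} we only have to prove
  $\fl_x=\fl(\mathcal G)$.

  If $\F$ is irreversible, choose $x$ where the norm is irreversible.
  Otherwise choose $x$ where the norm is not Euclidean. In both cases
  Section \ref{sec:mink} applies to $V=T_xM$, and $\Gamma$ is nontrivial
  exactly when $\F$ is reversible. We regard $\fl_x$ as an algebra of
  vector fields on $K=\I_xM/\Gamma$. Since $H\subset\Hol$, Proposition
  \ref{prop:mink} shows that $\fl_x$ contains the algebra $\fl$ of all
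  divergence free fields on $K$. This proves c) and d).

  Let $S\not\equiv0$. By Lemma \ref{lem:S} some $Y\in\fl_x$ has
  $\varphi=\dv Y\not\equiv0$. This function has mean zero, so it is not
  constant. An element of $\fl_x^\perp\subset\fl^\perp$ is an exact form
  $df$. For all $Z\in\fl$ we have $\dv[Z,Y]=Z\varphi$, and so
  \[
    0=\int df([Z,Y])\,d\mu=-\int f\,d\varphi(Z)\,d\mu.
  \]
  Thus $f\,d\varphi$ belongs to $\fl^\perp$ and is closed, that is,
  $df\wedge d\varphi=0$. Replacing $Y$ by $\gamma^*Y$ gives
  $df\wedge d(\varphi\circ\gamma)=0$ for all $\gamma\in H$. By Lemma
  \ref{lem:trans} the forms $d(\varphi\circ\gamma)$ span every cotangent
  space. Since $\dim K\ge2$, it follows that $df=0$. Hence
  $\fl_x^\perp=0$, and $\fl_x=\X(K)$ by Lemma \ref{lem:dual}. This
  proves a) and b).
\end{proof}

For a surface we parametrize $\I_xM$ as $y(\theta)$,
$\theta\in\R/2\pi\mathbb Z$, so that $\mu_x=d\theta/2\pi$. Equivalently,
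$\det(y,y')$ is constant. Let $\iota_x$ be the involution
$\theta\mapsto\theta+\pi$. The rays through $y$ and $\iota_x(y)$ halve
the area of the unit ball, and $\iota_x=-\Id$ if the norm is reversible.
The first case of the next theorem corresponds to a result of
\cite{MN2}: the infinitesimal holonomy algebra reduces to the curvature
algebra exactly when the mean Berwald curvature vanishes.

\begin{theorem}\label{thm:surface}
  Let $(M,\F)$ be a simply connected Finsler surface of constant flag
  curvature $\lambda\ne0$. Then $\Hol$ is
  \begin{enumerate}
  \item[\emph{a)}] the group $SO(2)$ of rotations of $\theta$, if
    $S\equiv0$;
  \item[\emph{b)}] the centralizer of $\iota_x$ in $\Diff_0(\I_xM)$, if
    $S\not\equiv0$ and all parallel translations commute with $\iota$;
  \item[\emph{c)}] the whole group $\Diff_0(\I_xM)$ otherwise.
  \end{enumerate}
  Reversible metrics with $S\not\equiv0$ belong to case b). A real
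  analytic or locally projectively flat metric in case b) is reversible.
\end{theorem}

\begin{proof}
  The field $R_{12}$ is a nonzero constant multiple of
  $\partial_\theta$, so $\Hol$ contains the rotations. If $S\equiv0$, it
  preserves $d\theta$, which gives a). Assume $S\not\equiv0$.

  The complexification of $\fl_x$ is closed and rotation invariant. So
  it is the closed span of the fields $e^{ij\theta}\partial_\theta$,
  with $j$ in a set $\Sigma_x=-\Sigma_x$ of integers containing $0$.
  Taking brackets shows that $\Sigma_x$ contains the sum of any two
  distinct elements, and $\Sigma_x\ne\{0\}$ by Lemma \ref{lem:S}. Let
  $k$ be its least positive element. Repeated subtraction of $k$ shows
  that any larger element is a multiple of $k$ and forces
  $2k\in\Sigma_x$. Hence $\Sigma_x=\{0,\pm k\}$ or
  $\Sigma_x=k\mathbb Z$. The diffeomorphisms fixing all elements of
  $\fl_x$ are the rotations by multiples of $2\pi/k$. Parallel
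  translations conjugate these finite groups and preserve $\dim\fl_x$,
  so $\Sigma=\Sigma_x$ does not depend on $x$.

  Along the fibres, $i_{R_{12}}(dy^1\wedge dy^2)=-\lambda\,dE$. The flow
  of $\delta_j$ preserves $E$ and changes $dy^1\wedge dy^2$ at the rate
  $-G^l_{jl}$. This gives the formula $\nabla_jR_{12}=G^l_{jl}R_{12}$ of
  \cite{MN2}, and therefore $S_j\partial_\theta\in\fl_x$. Put
  $f(\theta)=(S_1,S_2)(x,y(\theta))$. The fibre Hessian $S_{yy}$
  annihilates $y$, so
  \begin{equation}\label{eq:e}
    f'=e\cdot(-y^2,y^1),
  \end{equation}
  where the function $e(\theta)$ vanishes exactly where $S_{yy}$ does.
  By \eqref{eq:mean}, the open set $W=\{(x,y):y\ne0,\ S_{yy}\neq0\}$ is
  not empty.

  Suppose $\Sigma=\{0,\pm k\}$, and let $x$ lie in the projection of
  $W$. Then $f'=C(\cos k\theta,\sin k\theta)$ with a linear map
  $C\neq0$. If $C$ had rank one, $y(\theta)$ would stay on a line. So
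  $C$ is invertible and $e$ has no zeros. Comparing winding numbers in
  \eqref{eq:e} gives $k=1$. Now $e^2\det(y,y')=\det(f',f'')=\det C$, so
  $e$ is constant and $\I_xM$ is an ellipse centred at $0$. Thus $\F$ is
  Riemannian over the projection of $W$, which is open. But then $S$
  vanishes there, a contradiction.

  So $\Sigma=k\mathbb Z$. If $k=1$, Lemma \ref{lem:lie} gives
  $\Hol=\Diff_0(\I_xM)$, and this group does not commute with $\iota_x$.
  Let $k\ge2$. By \eqref{eq:e}, the function $ey$ has period $2\pi/k$.
  Where $e(\theta)\ne0$ we thus have $e(\theta+2\pi/k)\neq0$ and
  $y(\theta+2\pi/k)=c(\theta)y(\theta)$, with $c<0$ because the two
  points are distinct. As $\det(y,y')$ is constant, $c=-1$. Applying
  this twice shows that $k=2$. Parallel translations therefore commute
  with $\iota$, and $\fl_x$ consists of all $\iota_x$-invariant fields.
  The centralizer in b) lifts to a convex set of diffeomorphisms of
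  $\R$, so by Lemma \ref{lem:lie} it equals $\Hol$.

  For a reversible metric, $\iota=-\Id$ commutes with parallel
  translations. Conversely, in case b) we have just seen that $W$ is
  invariant under $y\mapsto-y$ and that $\Delta=\F^2(x,y)-\F^2(x,-y)$
  vanishes on $W$. If $\F$ is analytic, then $\Delta\equiv0$. If $\F$ is
  locally projectively flat, then outside $\overline W$ the function
  $\Proj$ is locally linear in $y$, and by \eqref{eq:P} $\F^2$ is
  locally quadratic in $y$. So the third $y$-derivatives of $\Delta$
  vanish on a dense set, hence for all $y\ne0$. On each fibre $\Delta$
  is then a quadratic form which is odd, and so $\Delta\equiv0$.
\end{proof}

For projectively flat metrics the $S$-curvature drops out of the answer.

\begin{theorem}\label{thm:proj}
  Let $(M,\F)$ be a simply connected, locally projectively flat,
  non-Riemannian Finsler manifold of dimension $n\ge2$ and of constant
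  curvature $\lambda\ne0$. If $\F$ is irreversible, then
  $\Hol=\Diff_0(\I_xM)$. If $\F$ is reversible, then $\Hol$ is the
  identity component of the centralizer of $-\Id$ in $\Diff(\I_xM)$.
\end{theorem}

\begin{proof}
  If $S\equiv0$, then $\Proj$ is linear in $y$, and $\F$ is Riemannian
  by \eqref{eq:P}. So $S\not\equiv0$, and Theorems \ref{thm:main} and
  \ref{thm:surface} apply.
\end{proof}

The projective factor of a reversible metric is odd in $y$. The
hypothesis $\Proj(x_0,y)=c\lVert y\rVert$, $c\neq0$, of \cite{MN3,MM}
therefore implies irreversibility, and the hypothesis made there on the
norm at $x_0$ is not needed. For Examples \ref{ex:funk} and
\ref{ex:katok} we obtain the following.

\begin{theorem}
  Every Funk metric has maximal holonomy. The closed holonomy group of
  the Hilbert metric of a domain other than an ellipsoid is the identity
  component of the centralizer of the antipodal map. That of a Katok
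  metric is the identity component of the group of $\mu_x$-preserving
  diffeomorphisms of the indicatrix.
\end{theorem}

Thus all cases of Theorem \ref{thm:surface} and the cases a), b), c) of
Theorem \ref{thm:main} occur. We do not know whether there is a metric
satisfying the hypotheses of case d).

\section{Holonomy of generic Finsler manifolds}

Razmyslov \cite{Ra} recovered the functions on an affine variety from
its vector fields by means of polynomials in the operators $\ad X$. The
following lemma and the method of its proof go back to his work. We
prove the form that we need.

\begin{lemma}\label{lem:raz}
  For each $m\ge1$ there is a real multilinear polynomial $\Pi$ in
  noncommuting variables with the following property. For vector fields
  $X_1,\dots,X_N$ on any $m$-manifold, the operator
  $\Pi(\ad X_1,\dots,\ad X_N)$ is multiplication by a function
  $w(X_1,\dots,X_N)$, and $w$ is not identically zero on $\R^m$.
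\end{lemma}

\begin{proof}
  Put $d=m^2+2m$. Call a multilinear polynomial $P$ \emph{balanced} if
  its variables split into blocks of size $d$, in each of which it is
  alternating.

  \smallskip\emph{Step 1: for balanced $P$, the operator
    $P(\ad X_1,\dots,\ad X_{kd})$ has order zero.} In coordinates its
  value on $Y$ is a linear combination of products of derivatives of
  components of the $X_b$ and of $Y$, with exactly $kd$ differentiations
  in each product. After alternation each block contributes a
  determinant $\det(\partial^{\beta_a}X_b^{i_a})$ with $d$ distinct
  pairs $(\beta_a,i_a)$. There are only $m$ pairs with $|\beta|=0$ and
  $m^2$ pairs with $|\beta|=1$. So each block takes at least $m^2+2m=d$
  differentiations, and none is left for $Y$.

  \smallskip\emph{Step 2: some balanced $P$ does not vanish on the
    adjoint representation of $\fg=\mathfrak{su}(m+1)$.} We have
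  $\dim\fg=d$. Let $\kappa$ be the Killing form and
  $\mathbf e=(e_1,\dots,e_d)$ an orthonormal basis for $-\kappa$. We
  identify elements of $\fg$ with their adjoint operators, which are
  skew. Choose linear maps $L_i\colon\End\fg\to\End\fg$ with
  $L_i(e_j)=\delta_{ij}\Id$. Then
  \[
    \sum_{\pi}\operatorname{sgn}(\pi)\,
    L_1(e_{\pi(1)})\cdots L_d(e_{\pi(d)})=\Id.
  \]
  Each $L_i$ is a sum of maps $Z\mapsto AZB$. By Burnside's theorem,
  each $A$ and $B$ is a linear combination of words in the $e_j$.
  Expanding, we find a multilinear polynomial
  $f(x_1,\dots,x_d;z_1,\dots,z_s)$, alternating in the $x_i$, for which
  not all the operators $f_I=f(\mathbf e;e_{i_1},\dots,e_{i_s})$ vanish.
  Let $f^*$ be $f$ with its words reversed, and put
  $Q=f(x;z)f^*(x';z')$.

  Take new variables $a,b$ and replace $Q$ by
  $\sum_iQ(x_1,\dots,[a,[b,x_i]],\dots,x_d;\dots)$. The result is
  multilinear, and still alternates in $x$ and in $x'$. Since
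  $d=\dim\fg$, its value on $\fg$ is $\kappa(a,b)Q$. By repetition we
  get a polynomial whose value on $\fg$ is
  \[
    Q\cdot\prod_{l=1}^s\prod_{j=2}^d\kappa(a_{lj},b_{lj}).
  \]
  Alternate it over each of the blocks $(z_l,a_{l2},\dots,a_{ld})$ and
  $(z_l',b_{l2},\dots,b_{ld})$. This gives a balanced polynomial $P$.
  When $\mathbf e$ is substituted in every block, the two permutations
  belonging to each $l$ must agree for a term to survive. So the value
  is $\pm((d-1)!)^s\sum_If_If_I^{\mathsf T}\ne0$.

  \smallskip\emph{Step 3.} By multilinearity, $P$ does not vanish on the
  adjoint representation of $\mathfrak{sl}(m+1,\R)$ either, since this
  algebra has the same complexification as $\fg$. It is the algebra of
  projective vector fields on $\R^m$. So $P(\ad X_1,\dots)$ is a nonzero
  field of endomorphisms for some vector fields on $\R^m$. The values of
  all such fields of endomorphisms at a point span a nonzero subspace of
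  $\End\R^m$, which is independent of the point and invariant under
  conjugation. If it consists of scalars, take $\Pi=P$. Otherwise
  $m\ge2$ and it contains $\mathfrak{sl}(m,\R)$, so products of two
  values span $\End\R^m$. By the theorem of Formanek and Razmyslov
  \cite{Fo,Ra}, there is a multilinear polynomial whose values on
  $\End\R^m$ are scalar and not all zero. We obtain $\Pi$ by
  substituting for each of its variables a product of two copies of $P$,
  all in disjoint sets of variables.
\end{proof}

We say that a finite family of vector fields on a compact manifold $K$
is \emph{stably generating} if every family sufficiently close to it
generates a dense Lie subalgebra of $\X(K)$. This property is open, and
is kept when the fields are multiplied by nonzero constants.

\begin{proposition}\label{prop:stable}
  Let $\fa$ be the Lie algebra generated by a set
  $\mathcal Z\subset\X(K)$. Suppose that for each $p\in K$ and each
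  neighbourhood $O$ of $p$, the elements of $\fa$ supported in $O$
  realize all finite jets at $p$. Then $\mathcal Z$ contains a stably
  generating finite family.
\end{proposition}

\begin{proof}
  The map $w$ is a multilinear differential operator. Cutting off one
  argument, we see that some of its values on $\R^m$ are nonconstant. By
  affine invariance, the differentials of its values span every
  cotangent space of $\R^m$. The hypothesis now implies that the
  functions $w(X_1,\dots,X_N)$ with $X_i\in\fa$ separate the points of
  $K$, and that their differentials span all cotangent spaces. By
  compactness, finitely many of them embed $K$ in a Euclidean space.
  Also, finitely many elements of $\fa$ span all tangent spaces.

  The fields involved are Lie polynomials in finitely many elements of
  $\mathcal Z$. After a small perturbation of these elements, the same
  expressions still give an embedding $(w_1,\dots,w_r)$ and spanning
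  fields $Y_1,\dots,Y_s$. By Lemma \ref{lem:raz}, the Lie algebra
  generated by the perturbed elements is stable under multiplication by
  each $w_i$. So it contains $\sum_jP_j(w_1,\dots,w_r)Y_j$ for all
  polynomials $P_j$. These fields are dense in $\X(K)$ by the $C^\infty$
  Weierstrass approximation theorem, as in the last step of \cite{MM}.
\end{proof}

We give the set of Finsler metrics on $M$ the compact-open or the
Whitney $C^\infty$ topology, by restricting the metrics to the unit
sphere bundle of an auxiliary Riemannian metric.

\begin{theorem}\label{thm:generic}
  On every manifold $M$ of dimension $n\geq2$ there is an open dense set
  of Finsler metrics for which $\Hol\supset\Diff_0(\I_xM)$ at all
  $x\in M$. If $M$ is simply connected, these metrics have maximal
  holonomy.
\end{theorem}

\begin{proof}
  Fix a chart centred at a point $x_0$, and identify the indicatrices at
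  $x_0$ of all metrics with the sphere $K$ of rays in $T_{x_0}M$. Let
  $\mathcal U$ be the set of metrics for which some finite family of
  fields $(\nabla_i)^kR_{ij}|_{x_0}$ is stably generating (there is no
  summation over $i$). These fields depend continuously on the metric,
  so $\mathcal U$ is open. For a metric in $\mathcal U$ we have
  $\fl_{x_0}=\X(K)$. Lemma \ref{lem:lie} gives the required inclusion at
  $x_0$, and hence at every point. It remains to show that $\mathcal U$
  is dense. Let $\F$ be any metric.

  \smallskip\emph{Step 1: a perturbation.} Let $i\ne j$, and let $h(y)$
  be smooth and positively $2$-homogeneous on $\R^n\setminus\{0\}$. Let
  $\vartheta$ be a bump function equal to $1$ near $0$. Replace $E$ by
  \begin{equation}\label{eq:pert}
    E+t\,\vartheta(x/\varepsilon)\,\frac{(x^i)^{k+2}}{(k+2)!}\,h(y).
  \end{equation}
  The norm at $x_0$ is unchanged. By \eqref{eq:G}, $G^a$ changes by
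  $t\frac{(x^i)^{k+1}}{(k+1)!}B^a(y)+O(|x|^{k+2})$, where
  \[
    B^a=\frac12g^{ab}(0,y)\Big(y^i\frac{\partial h}{\partial y^b}
    -\delta^i_b\,h\Big).
  \]
  By \eqref{eq:R}, all curvature vector fields change by $O(|x|^k)$, and
  $R_{ij}$ changes by
  \[
    -t\,\frac{(x^i)^k}{k!}\,\mathcal D_{ij}h+O(|x|^{k+1}),\qquad
    \mathcal D_{ij}h:=\frac{\partial B^a}{\partial y^j}
    \frac{\partial}{\partial y^a}.
  \]
  The coefficients of $\nabla$ change only by $O(|x|^{k+1})$. Hence at
  $x_0$ the covariant derivatives of order less than $k$ of all
  curvature vector fields are unchanged, while $(\nabla_i)^kR_{ij}$
  changes by exactly $-t\,\mathcal D_{ij}h$, whatever $\varepsilon$ is.
  In particular $\mathcal D_{ij}h$ is tangent to the indicatrix. The
  operator $\mathcal D_{ij}$ depends only on the norm at $x_0$.

  \smallskip\emph{Step 2: the set of all fields $\mathcal D_{ij}h$
    satisfies the hypothesis of Proposition \ref{prop:stable}.} Fix
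  $p\in\I_{x_0}M$ and a neighbourhood $O$. Let $\fa_l$ be the space of
  leading terms of degree $l$ at $p$ of the elements of the generated
  Lie algebra which are supported in $O$. Extend a nonzero
  $\eta\in T_p^*K$ to a linear form on $\R^n$ with $\eta(p)=0$, and let
  $\eta^\sharp\in T_pK$ be its $g_p$-dual vector. The matrix
  $(p^i\eta_j)$ has rank one and trace zero, so it is not diagonal.
  Choose $i\neq j$ with $p^i\eta_j\ne0$. Let $h$ equal
  $\eta^{l+2}\F^{-l}$ near the ray of $p$, with support in the cone over
  $O$. Then $\mathcal D_{ij}h$ has the leading term
  \[
    \tfrac12(l+2)(l+1)\,p^i\eta_j\;\eta^l\eta^\sharp,
  \]
  so $\eta^l\eta^\sharp\in\fa_l$ for all $l\ge0$. The Lie algebra
  $\fa_1$ thus contains all symmetric endomorphisms, and so equals
  $\mathfrak{gl}(T_pK)$. Since $[\fa_1,\fa_l]\subset\fa_l$, the space
  $\fa_l$ is invariant under linear maps of positive determinant.
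  Applying the transvections which fix $\eta$, we get $\eta^la\in\fa_l$
  whenever $\eta(a)=\eta(\eta^\sharp)$. As $\eta(\eta^\sharp)>0$, these
  fields span all homogeneous fields of degree $l$.

  \smallskip\emph{Step 3.} Proposition \ref{prop:stable} provides a
  stably generating family $Z_\nu=\mathcal D_{i_\nu j_\nu}h_\nu$,
  $1\le\nu\le s$. Given $r\geq2$, choose $r<k_1<\dots<k_s$, and perform
  the perturbations \eqref{eq:pert} with the data
  $(i_\nu,j_\nu,h_\nu,k_\nu)$ in this order. At the $\nu$-th step, first
  take $t$ so large that
  $-t^{-1}(\nabla_{i_\nu})^{k_\nu}R_{i_\nu j_\nu}|_{x_0}$ becomes as
  close to $Z_\nu$ as we wish. Then take $\varepsilon$ small. The
  perturbation has $C^r$ norm $O(t\varepsilon^{k_\nu+2-r})$, so it can
  be made arbitrarily small, and the result is again a Finsler metric.
  Later steps do not alter the fields obtained earlier. The final metric
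  lies in $\mathcal U$, agrees with $\F$ outside a fixed compact
  neighbourhood of $x_0$, and is arbitrarily $C^r$-close to $\F$. Since
  $r$ is arbitrary, $\mathcal U$ is dense.
\end{proof}

The closure cannot be omitted from Theorem \ref{thm:generic}. Measure
loops with a complete Riemannian metric. By Gronwall's inequality, the
translations along loops of length at most $k$, together with their
inverses, have uniformly bounded derivatives of each order. They form a
relatively compact, hence nowhere dense, subset of $\Diff(\I_xM)$. By
Baire's theorem, $\mathsf{Hol}_x(M)$ itself never contains
$\Diff_0(\I_xM)$.

\begin{thebibliography}{99}

\bibitem{An} E. Anders\'en, \emph{Volume-preserving automorphisms of
    $\mathbb C^n$}, Complex Variables Theory Appl. 14 (1990), 223--235.

\bibitem{BRS} D. Bao, C. Robles, Z. Shen, \emph{Zermelo navigation on
    Riemannian manifolds}, J. Differential Geom. 66 (2004), 377--435.

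\bibitem{BL} A. Borel, A. Lichnerowicz, \emph{Groupes d'holonomie des
    vari\'et\'es riemanniennes}, C. R. Acad. Sci. Paris 234 (1952),
  1835--1837.

\bibitem{ChSh} S. S. Chern, Z. Shen, \emph{Riemann--Finsler Geometry},
  World Scientific, 2005.

\bibitem{DT} D. DeTurck, \emph{Rotations, shears, and two-generation on
    spheres}, arXiv:2610.27507.

\bibitem{Fo} E. Formanek, \emph{Central polynomials for matrix rings},
  J. Algebra 23 (1972), 129--132.

\bibitem{HMM} B. Hubicska, V. S. Matveev, Z. Muzsnay, \emph{Almost all
    Finsler metrics have infinite dimensional holonomy group}, J. Geom.
  Anal. 31 (2021); arXiv:2007.12396.

\bibitem{HM} B. Hubicska, Z. Muzsnay, \emph{The holonomy group of
    projectively flat Randers two-manifolds of constant curvature},
  arXiv:1805.05216.

\bibitem{KMY} A. Koldobsky, A. Merkurjev, V. Yaskin, \emph{On
    polynomially integrable convex bodies}, Adv. Math. 320 (2017),
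  876--886.

\bibitem{MM} A. Mezrag, Z. Muzsnay, \emph{The holonomy of spherically
    symmetric projective Finsler metrics of constant curvature}, J.
  Geom. Anal. 34 (2024), Paper No. 257.

\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold},
  Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{MN1} Z. Muzsnay, P. T. Nagy, \emph{Finsler manifolds with
    non-Riemannian holonomy}, Houston J. Math. 38 (2012);
  arXiv:0904.0470.

\bibitem{MN2} Z. Muzsnay, P. T. Nagy, \emph{Finsler spaces with infinite
    dimensional holonomy group}, arXiv:1012.0545.

\bibitem{MN3} Z. Muzsnay, P. T. Nagy, \emph{Finsler 2-manifolds whose
    holonomy group is the diffeomorphism group of the circle},
  arXiv:1210.6966.

\bibitem{MN4} Z. Muzsnay, P. T. Nagy, \emph{Characterization of
    projectively flat Finsler manifolds of constant curvature with
    finite dimensional holonomy group}, arXiv:1304.1813.

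\bibitem{Omori} H. Omori, \emph{Infinite-Dimensional Lie Groups},
  Transl. Math. Monogr. 158, Amer. Math. Soc., 1997.

\bibitem{Ra} Yu. P. Razmyslov, \emph{Identities of Algebras and Their
    Representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem{Tr} M. Troyanov, \emph{Funk and Hilbert geometries from the
    Finslerian viewpoint}, arXiv:1311.2508.

\end{thebibliography}

\end{document}
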